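\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Stable process with weakly form-bounded drift]{A short construction of the $\alpha$-stable process with weakly form-bounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinzebulatov and Madou proved that the operator $(-\Delta)^{\frac{\alpha}{2}}+b\cdot\nabla$, $1<\alpha<2$, with a weakly form-bounded drift $b$ determines a conservative Feller semigroup, and that the corresponding process solves the stable SDE with drift $b$ for every starting point. We give a short proof of all assertions of their theorem. It rests on one a priori gradient bound for smooth drifts and on an exit time argument, which replaces the weighted resolvent estimates of the original proof. One of the two restrictions on the form-bound of $b$ turns out to be unnecessary.
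\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $d\geq 3$ and $1<\alpha<2$, and put
$$
A:=(-\Delta)^{\frac{\alpha}{2}},\qquad \beta:=\alpha-1 .
$$
We denote by $Z_t$ the symmetric $\alpha$-stable process in $\R^d$, normalized by $\E e^{i\xi\cdot Z_t}=e^{-t|\xi|^\alpha}$. Given a Borel vector field $b\in L^1_{\loc}(\R^d,\R^d)$, we look for weak solutions of
\begin{equation}\label{sde}
X_t=x-\int_0^t b(X_s)ds+Z_t,\qquad t\geq 0,
\end{equation}
for every $x\in\R^d$. The drift will be taken from the following class.

\begin{definition*}
We call $b$ weakly form-bounded, and write $b\in\mathbf F_\delta^{\frac{\alpha-1}{2}}$, if for some $\lambda>0$
$$
\big\||b|^{\frac12}(\lambda+A)^{-\frac{\beta}{2\alpha}}\big\|_{2\to2}\leq\sqrt\delta .
$$
\end{definition*}

Examples are the Kato class drifts and the drifts of sufficiently small norm in $L^{\frac d\beta,\infty}$, such as $c|x|^{-\alpha}x$; see \cite{KM}. For $|b|\in L^p+L^\infty$, $p>\frac d\beta$, equation \eqref{sde} was solved in \cite{P,PP}, and for the Kato class in \cite{KS,CW}, using the heat kernel bounds of \cite{BJ}. These bounds fail for general weakly form-bounded drifts. That class was reached by Kinzebulatov and Madou \cite[Theorem 1]{KM}, following the Brownian case \cite{Ki,KiS}.

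The proof in \cite{KM} has four parts. It builds semigroups in $L^2$ and $L^p$ from a factorized formula for the resolvent. It transfers them to $C_\infty$ by means of pseudo-resolvents. It then repeats the $L^p$ theory with a polynomial weight, after showing that a weighted fractional Laplacian is, up to a constant, a Markov generator. Finally, it identifies the noise by a contraction argument for characteristic functions in a weighted space.

We proceed as follows. The resolvent equation with a smooth drift $b_n$ gives a bound on the gradient of its solution in $L^p(|b_n|dx)$, and this yields all the Sobolev estimates and a Krylov-type estimate (Proposition \ref{prop1}). The Krylov-type estimate controls $\int|b_n(X_s)|ds$ until the process leaves a unit ball. By the SDE itself, the process is then unlikely to leave that ball quickly, and the strong Markov property gives a global bound (Proposition \ref{prop2}). This one bound provides the compactness of the resolvents in $C_\infty$, the strong continuity and conservativeness of the limit semigroup, and the integrability of the drift along trajectories. The noise and the transition density are both read off from Dynkin's formula for $e^{i\xi\cdot x}$. We need no semigroup theory of $A+b\cdot\nabla$ in $L^2$ or $L^p$, no formula for its resolvent and no polynomial weights.

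Let us indicate what is borrowed, and how the argument relates to later work. As in \cite{Ki,KM}, we use the pointwise bound \eqref{A0}, Trotter's theorem, and an $L^p$ consequence of the Stroock--Varopoulos inequality (see \cite{LS}). The last of these is Lemma \ref{lemSV}, a version of \cite[Lemma B.1]{KM} with two potentials, and we prove it in full. Estimates of the type \eqref{krylov} appear in \cite{KM,Ki2,Ki3}. The characterization of the resolvent in Theorem \ref{thm}(\textit{i}) is known for $\alpha=2$, see \cite[Sect.\,15]{Ki4}. Controlling exit times through the integral of the drift up to the exit is an idea used systematically by Krylov for diffusions \cite{Kr1,Kr2}. The identification of a L\'evy process by exponential martingales is classical.

The closest later work is that of Kinzebulatov and Yue \cite{KY}, which continues \cite{Ki3}. They treat time-dependent drifts of small Morrey norm, prove conditional uniqueness, and simplify the localization argument of \cite{KM}. They still use polynomial weights and the contraction argument, they work with $p>d+1$, and their Morrey class does not contain all weakly form-bounded drifts.

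\medskip

\noindent\textbf{Notation.} We write $\langle h\rangle:=\int_{\R^d}h\,dx$, $\langle f,g\rangle:=\langle fg\rangle$, $p':=\frac{p}{p-1}$ and $L^p(V):=L^p(\R^d,Vdx)$. By $C_\infty$ we denote the continuous functions vanishing at infinity, with the $\sup$-norm, and by $\mathcal B(X,Y)$ the bounded operators $X\to Y$.

For $s\in\R$ and $1<p<\infty$ let $\W^{s,p}:=(1+A)^{-\frac s\alpha}L^p$, with norm $\|\cdot\|_{p,s}$. These are the usual Bessel potential spaces (by Mikhlin's theorem), and we use their standard properties \cite{T}. They are reflexive and contain $C_c^\infty$ densely. The operator $\nabla:\W^{s+1,p}\to\W^{s,p}$ is bounded, and
$$
R_\mu:=(\mu+A)^{-1}:\W^{s,p}\to\W^{s+\alpha,p},\qquad \mu>0,
$$
is an isomorphism. If $0<\gamma<1\wedge(s-\frac dp)$, then $\W^{s,p}\subset C_\infty\cap C^{0,\gamma}$.

The convolution kernel $k_t$ of $e^{-tA}$ is smooth and positive, and satisfies \cite{BJ}
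\begin{equation}\label{heat}
k_t\leq Ct^{-\frac d\alpha},\qquad |\nabla k_t|\leq Ct^{-\frac1\alpha}k_t .
\end{equation}
We also have
\begin{equation}\label{power}
(\mu+A)^{-\tau}=\frac1{\Gamma(\tau)}\int_0^\infty e^{-\mu t}t^{\tau-1}e^{-tA}dt,\qquad \tau>0 .
\end{equation}
Hence there are constants $m=m_{d,\alpha}$ and $\kappa=\kappa_{d,\alpha}$ such that
\begin{equation}\label{A0}
|\nabla_y(\mu+A)^{-1}(x,y)|\leq m\,(\kappa^{-1}\mu+A)^{-\frac\beta\alpha}(x,y),\qquad \mu>0,\quad x\neq y .
\end{equation}
We fix any such pair, for instance the one in \cite{KM}, and put $\mu_0:=\kappa\lambda$.

Let $\mathcal E(\varphi):=\|(\lambda+A)^{\frac{\beta}{2\alpha}}\varphi\|_2^2$. Denote by $\V$ the set of Borel functions $V:\R^d\to[0,\infty[$ such that
$$
\langle V|\varphi|^2\rangle\leq\delta\,\mathcal E(\varphi)\qquad\text{for all }\varphi\in\W^{\frac\beta2,2}.
$$
Our hypothesis on $b$ says that $|b|\in\V$. The set $\V$ is convex and contains the constant $c_0:=\delta\lambda^{\frac\beta\alpha}$. Since $\mathcal E$ is translation invariant, $\V$ is preserved by mollification, and testing with translates of a bump function gives
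\begin{equation}\label{ball}
\langle V\mathbf 1_{B(x,1)}\rangle\leq C,\qquad V\in\V,\quad x\in\R^d .
\end{equation}
Constants $C$ never depend on $x$, on members of $\V$, or on the index $n$ below.

Let $b_n\in C_c^\infty(\R^d,\R^d)$ be any sequence such that
$$
|b_n|\in\V,\qquad b_n\to b\quad\text{in }L^1_{\loc}.
$$
The mollified truncations $b_n=\gamma_{\varepsilon_n}\ast(\mathbf 1_{\{|x|\leq n,\,|b|\leq n\}}b)$, $\varepsilon_n\downarrow0$, used in \cite{KM} have these properties. Note that $\frac12|b_n-b|$ and $\frac12|b_n-b_k|$ belong to $\V$. Put
$$
\Lambda_n:=A+b_n\cdot\nabla,\qquad D(\Lambda_n):=(1+A)^{-1}C_\infty\subset C^1_b .
$$
Since $b_n$ is bounded and Lipschitz, equation \eqref{sde} with drift $b_n$ has a unique solution $X^n_t$. It is a Feller, hence strong Markov, process, and its generator is $-\Lambda_n$. (By It\^o's formula the two operators agree on $C_c^\infty$, a core of $A$. By \eqref{A0}, $\|b_n\cdot\nabla R_\mu\|_{\infty\to\infty}<1$ for large $\mu$, so $C_c^\infty$ is a core of $\Lambda_n$ and $\mu+\Lambda_n$ is onto.) We write
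$$
T^t_nf(x):=\E_xf(X^n_t),\qquad G_n^\mu f:=\int_0^\infty e^{-\mu t}T_n^tf\,dt .
$$
Thus $T_n^t=e^{-t\Lambda_n}$ and $G_n^\mu=(\mu+\Lambda_n)^{-1}$ on $C_\infty$.

\medskip

\noindent\textbf{Main results.} For $m\delta<1$ put
$$
\theta_p:=m\delta\,\frac{pp'}{4},\qquad p_\pm:=\frac{2}{1\mp\sqrt{1-m\delta}},
$$
so that $\theta_p<1$ exactly when $p\in]p_-,p_+[$. Throughout the paper we assume that
\begin{equation}\label{H}
b\in\mathbf F_\delta^{\frac{\alpha-1}{2}},\qquad m\delta<\frac{4(d-\alpha)}{(d-\alpha+1)^2}.
\end{equation}
The inequality means that $\theta_{d-\beta}<1$. Therefore $p_-<2<d-\beta<p_+$.

\begin{theorem}\label{thm}
Assume \eqref{H}, and let $\mu\geq\mu_0$.

\smallskip

{\rm(\textit{i})} The operators $e^{-t\Lambda_n}$ converge strongly in $C_\infty$, locally uniformly in $t\geq0$, to a Feller semigroup $T^t=e^{-t\Lambda}$. The operator $\Lambda$ realizes $A+b\cdot\nabla$ in the following sense: for $f\in C_\infty\cap L^2$, the function $u=(\mu+\Lambda)^{-1}f$ is the only solution in $\W^{\frac{\alpha+1}{2},2}$ of
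\begin{equation}\label{eq}
(\mu+A)u+b\cdot\nabla u=f .
\end{equation}

{\rm(\textit{ii})} For every $p\in]d-\alpha+1,p_+[$, the operator $(\mu+\Lambda)^{-1}\upharpoonright C_\infty\cap L^p$ extends to an element of $\mathcal B(L^p,C_\infty)$, and its range lies in $C^{0,\gamma}$ for all $\gamma<1-\frac{d-\alpha+1}{p}$. Each $T^t$, $t>0$, is an integral operator.

\smallskip

{\rm(\textit{iii})} If $p\in]p_-,p_+[$ and $1<r<p<q<\infty$, then $(\mu+\Lambda)^{-1}\upharpoonright C_\infty\cap L^p$ extends to an element of $\mathcal B\big(\W^{-\frac{\alpha-1}{r'},p},\W^{1+\frac{\alpha-1}{q},p}\big)$.

\smallskip

{\rm(\textit{iv})} $(\mu+\Lambda)^{-1}\upharpoonright C_\infty\cap L^2$ extends to an element of $\mathcal B\big(\W^{-\frac{\alpha-1}{2},2},\W^{\frac{\alpha+1}{2},2}\big)$.

\smallskip

{\rm(\textit{v})} The semigroup $T^t$ is conservative.

\smallskip

\noindent Let $\PP_x$, $x\in\R^d$, be the corresponding probability measures on $D([0,\infty[,\R^d)$, and let $X_t$ be the coordinate process.

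\smallskip

{\rm(\textit{vi})} $\sup_x\E_x\int_0^t|b(X_s)|ds<\infty$ for every $t>0$.

\smallskip

{\rm(\textit{vii})} There is a process $Z_t$ with trajectories in $D([0,\infty[,\R^d)$ such that, under each $\PP_x$, it is a symmetric $\alpha$-stable process and \eqref{sde} holds a.s.
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1]{KM}. There it is assumed, in addition to \eqref{H}, that $m\delta<\frac{4\alpha(d+\alpha)}{(d+2\alpha)^2}$, i.e.\ that $p_+>\frac d\alpha+2$. This is the price of the weights. It is more restrictive than \eqref{H} when $d<\frac{\alpha(\alpha+1)}{\alpha-1}$, in particular for all $\alpha$ if $3\leq d\leq 6$. Like \cite{KM}, we do not prove uniqueness in law among all weak solutions.
\end{remark}

The theorem is deduced from two a priori estimates.

\begin{proposition}\label{prop1}
Let $\mu\geq\mu_0$.

{\rm(\textit{a})} Let $p\in]p_-,p_+[$ and $1<r<p<q<\infty$, or let $r=p=q=2$. Then
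$$
\|G_n^\mu f\|_{p,1+\frac\beta q}\leq C\|f\|_{p,-\frac{\beta}{r'}},\qquad f\in C_\infty\cap L^p .
$$

{\rm(\textit{b})} Let $p\in]d-\beta,p_+[$. There is a function $\varepsilon(\mu)$, tending to $0$ as $\mu\to\infty$, such that for all $n$, $x$, $V\in\V$ and Borel $h\geq0$
\begin{equation}\label{krylov}
G_n^\mu(Vh)(x)\leq\varepsilon(\mu)\|h\|_{L^p(V)} .
\end{equation}
\end{proposition}

\begin{proposition}\label{prop2}
There are $\mu_1\geq\mu_0$ and a function $\eta(\mu)$, tending to $0$ as $\mu\to\infty$, such that
\begin{equation}\label{global}
G_n^\mu V(x)\leq2\eta(\mu)\qquad\text{for all } n,\ x,\ V\in\V\text{ and }\mu\geq\mu_1 .
\end{equation}
Consequently, there is a finite non-decreasing function $\omega$ with $\omega(0+)=0$ such that
\begin{equation}\label{moment}
\E_x|X^n_t-x|\leq\omega(t)\qquad\text{for all } n,\ x\text{ and }t>0 .
\end{equation}
\end{proposition}

\section{Proof of Proposition \ref{prop1} (resolvent estimates)}\label{sect2}

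We use the two lemmas of Appendix \ref{appA}. By \eqref{power}, the kernel on the right of \eqref{A0} decreases in $\mu$. So $|\nabla R_\mu F|\leq m(\lambda+A)^{-\frac\beta\alpha}|F|$ for bounded $F$ and $\mu\geq\mu_0$. Lemma \ref{lemSV} now gives
\begin{equation}\label{contr}
\|\nabla R_\mu(Wh)\|_{L^p(V)}\leq\theta_p\|h\|_{L^p(W)},\qquad V,W\in\V,
\end{equation}
whenever $Wh$ is bounded and has compact support.

Let $f\in C_\infty$ and $u:=G_n^\mu f$. Then $u\in C^1_b$ and
\begin{equation}\label{res}
u=R_\mu f-R_\mu(b_n\cdot\nabla u).
\end{equation}
Here $b_n\cdot\nabla u$ is $|b_n|$ times a function bounded in modulus by $|\nabla u|$. Differentiate \eqref{res} and apply \eqref{contr} with $V=W=|b_n|$. The norm $\|\nabla u\|_{L^p(|b_n|)}$ is finite because $b_n\in C_c^\infty$, and we obtain
\begin{equation}\label{grad}
\|\nabla u\|_{L^p(|b_n|)}\leq(1-\theta_p)^{-1}\|\nabla R_\mu f\|_{L^p(|b_n|)},\qquad p\in]p_-,p_+[ .
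\end{equation}

(\textit{a}) Since $\alpha-\frac\beta{r'}=1+\frac\beta r$, we have $\|R_\mu f\|_{p,1+\frac\beta r}\leq C\|f\|_{p,-\frac\beta{r'}}$. Apply in turn Lemma \ref{lemEmb}(\textit{a}), estimate \eqref{grad} and Lemma \ref{lemEmb}(\textit{b}):
\begin{align*}
\|R_\mu(b_n\cdot\nabla u)\|_{p,1+\frac\beta q}&\leq C\|b_n\cdot\nabla u\|_{p,-\frac\beta{q'}}\leq C\|\nabla u\|_{L^p(|b_n|)}\\
&\leq C\|\nabla R_\mu f\|_{L^p(|b_n|)}\leq C\|R_\mu f\|_{p,1+\frac\beta r}.
\end{align*}
As $r\leq q$, the assertion follows from \eqref{res}.

\smallskip

(\textit{b}) Put $W:=\frac12(V+c_0)\in\V$, and let $f\in C_c$. Then $\|f/W\|_{L^p(W)}=\|f\|_{L^p(W^{1-p})}$. We estimate both terms of \eqref{res} by Lemma \ref{lemEmb}(\textit{c}), and then use \eqref{grad} and \eqref{contr}:
\begin{equation}\label{kr0}
|G^\mu_nf(x)|\leq\varepsilon_0(\mu)\Big(\|f\|_{L^p(W^{1-p})}+\|\nabla u\|_{L^p(|b_n|)}\Big)\leq\frac{\varepsilon_0(\mu)}{1-\theta_p}\|f\|_{L^p(W^{1-p})}.
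\end{equation}
The measure $G_n^\mu(x,dy)$ is finite, and $W^{1-p}$ is bounded. So $C_c$ is dense in $L^p$ of the measure $G_n^\mu(x,dy)+W^{1-p}dy$. Hence the bound on $|G_n^\mu f(x)|$ in \eqref{kr0} extends to bounded Borel $f$ with compact support and, by monotone convergence, to all Borel $f\geq0$. Take $f=Vh$. Since $V\leq2W$, we get \eqref{krylov} with $\varepsilon:=2\varepsilon_0/(1-\theta_p)$. \qed

\section{Proof of Proposition \ref{prop2} (exit time argument)}

Fix $p\in]d-\beta,p_+[$. Let $X^n$ start at $x$, and let $\tau:=\inf\{t\geq0:|X^n_t-x|\geq1\}$. By \eqref{krylov} with $h=\mathbf 1_{B(x,1)}$, and by \eqref{ball},
\begin{equation}\label{local}
\E_x\int_0^\tau e^{-\mu t}V(X^n_t)dt\leq\eta(\mu):=C\varepsilon(\mu),\qquad V\in\V .
\end{equation}
On the event $\{\tau\leq\mu^{-1}\}$ the SDE gives
$$
1\leq|X^n_\tau-x|\leq e\int_0^\tau e^{-\mu t}|b_n(X^n_t)|dt+\sup_{t\leq1/\mu}|Z_t| .
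$$
One of the two terms on the right is at least $\frac12$. By Chebyshev's inequality and \eqref{local} with $V=|b_n|$,
$$
\E_xe^{-\mu\tau}\leq e^{-1}+\PP_x[\tau\leq\mu^{-1}]\leq e^{-1}+2e\,\eta(\mu)+\PP\Big[\sup_{t\leq1/\mu}|Z_t|\geq\tfrac12\Big].
$$
The right-hand side does not depend on $n$ or $x$, and tends to $e^{-1}$ as $\mu\to\infty$. Choose $\mu_1\geq\mu_0$ so that it is at most $\frac12$ for all $\mu\geq\mu_1$.

Let $V\in\V$ be bounded, so that $N:=\sup_xG_n^\mu V(x)<\infty$. By \eqref{local} and the strong Markov property,
$$
G_n^\mu V(x)\leq\eta(\mu)+\E_x\big[e^{-\mu\tau}G_n^\mu V(X^n_\tau)\big]\leq\eta(\mu)+\tfrac12N .
$$
Thus $N\leq2\eta(\mu)$. Monotone convergence gives \eqref{global} for every $V\in\V$.

Finally, $\E|Z_1|<\infty$ because $\alpha>1$. The SDE and \eqref{global} with $V=|b_n|$ give \eqref{moment} with
$$
\omega(t):=\inf_{\mu\geq\mu_1}2e^{\mu t}\eta(\mu)+t^{\frac1\alpha}\E|Z_1| .
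$$
Taking $\mu=t^{-1}$, we see that $\omega(0+)=0$. \qed

\section{Proof of Theorem \ref{thm}(\textit{i})--(\textit{iv})}

The existence of the integral kernel is proved in Section \ref{sect7} and is not used before then.

\smallskip

\textbf{1.~}\textit{For every $f\in C_\infty$, the sequence $u_n:=G_n^\mu f$ is relatively compact in $C_\infty$.}

Since $\|G^\mu_n\|_{\infty\to\infty}\leq\mu^{-1}$, we may assume that $f$ is supported in a ball $B(0,R)$. Take $p\in]d-\beta,p_+[$, and $q>p$ so close to $p$ that $1+\frac\beta q>\frac dp$. By Proposition \ref{prop1}(\textit{a}) and the Sobolev embedding, the $u_n$ are bounded in a H\"older space. By \eqref{moment}, for $|x|>R$,
$$
|u_n(x)|\leq\|f\|_\infty\int_0^\infty e^{-\mu t}\Big(1\wedge\frac{\omega(t)}{|x|-R}\Big)dt .
$$
The right-hand side tends to $0$ as $|x|\to\infty$, so the Arzel\`a--Ascoli theorem applies.

\smallskip

\textbf{2.~}\textit{If $f\in C_\infty\cap L^2$, then every limit point $u$ of $u_n$ lies in $\W^{1+\frac\beta2,2}$ and solves \eqref{eq}.}

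By Proposition \ref{prop1}(\textit{a}), the $u_n$ are bounded in $\W^{1+\frac\beta2,2}$. Along the subsequence they therefore converge to $u$ weakly in this space. The operator $\mu+A+b\cdot\nabla$ is bounded from $\W^{1+\frac\beta2,2}$ to $\W^{-\frac\beta2,2}$, by Lemma \ref{lemEmb} with $p=2$, and
$$
(\mu+A+b\cdot\nabla)u_n=f+(b-b_n)\cdot\nabla u_n .
$$
The last term tends to $0$ in the sense of distributions. Indeed, for $\varphi\in C_c^\infty$,
$$
|\langle(b-b_n)\cdot\nabla u_n,\varphi\rangle|\leq\|\nabla u_n\|_{L^2(|b-b_n|)}\|\varphi\|_{L^2(|b-b_n|)} .
$$
The first factor is bounded because $\frac12|b-b_n|\in\V$, and the second tends to $0$.

\smallskip

\textbf{3.~}\textit{Equation \eqref{eq} has at most one solution in $\W^{1+\frac\beta2,2}$.}

By Lemma \ref{lemEmb} with $p=2$, the map $h\mapsto\nabla R_\mu(|b|h)$ is continuous on $L^2(|b|)$. So \eqref{contr}, with $p=2$ and $V=W=|b|$, extends by truncation to all $h\in L^2(|b|)$. The difference $v$ of two solutions satisfies $v=-R_\mu(b\cdot\nabla v)$, whence
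$$
\|\nabla v\|_{L^2(|b|)}\leq m\delta\|\nabla v\|_{L^2(|b|)}<\infty .
$$
As $m\delta<1$, we get $b\cdot\nabla v=0$, and then $v=0$.

\smallskip

\textbf{4.~}By Steps 1--3, $G_n^\mu f$ converges in $C_\infty$ for $f\in C_\infty\cap L^2$, and hence for all $f\in C_\infty$. For $f\in C_c^\infty$, estimate \eqref{moment} gives
$$
\sup_n\|T^t_nf-f\|_\infty\leq\omega(t)\|\nabla f\|_\infty\to0\qquad\text{as }t\downarrow0 .
$$
It follows that $\nu G_n^\nu f\to f$ as $\nu\to\infty$ uniformly in $n$, first for such $f$ and then for all $f\in C_\infty$. By Trotter's theorem (Appendix \ref{appB}), $T_n^t$ converges to a contraction $C_0$ semigroup $T^t=e^{-t\Lambda}$, and $G_n^\mu\to G^\mu:=(\mu+\Lambda)^{-1}$ strongly. Positivity is preserved in the limit. Together with Steps 2 and 3, this proves (\textit{i}).

By reflexivity, the bounds of Proposition \ref{prop1}(\textit{a}) pass to $G^\mu$. This proves (\textit{iii}) and (\textit{iv}). Now let $p\in]d-\beta,p_+[$ and $0<\gamma<1-\frac{d-\beta}{p}$. For $q>p$ close to $p$ we have $\W^{1+\frac\beta q,p}\subset C_\infty\cap C^{0,\gamma}$, so (\textit{iii}) implies the assertions about the resolvent in (\textit{ii}). \qed

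\section{Proof of Theorem \ref{thm}(\textit{v}), (\textit{vi})}

(\textit{v}) Let $\chi\in C_c$, $0\leq\chi\leq1$, be equal to $1$ on $B(x,R)$. By \eqref{moment}, $T_n^t\chi(x)\geq1-\omega(t)/R$. Letting $n\to\infty$ and then $R\to\infty$, we find that the transition measure $T^t(x,dy)$ has total mass $1$.

\smallskip

(\textit{vi}) Fix $p\in]d-\beta,p_+[$ and $\mu\geq\mu_1$. The bound \eqref{kr0} for $f\in C_c$ passes to $G^\mu$. By the argument following \eqref{kr0}, estimate \eqref{krylov} holds for $G^\mu$ too. We apply it to $\frac12|b_n-b_k|$ and $\frac12|b-b_k|$ in place of $V$. For every ball $B$ this gives
\begin{equation}\label{diff}
\begin{aligned}
G_n^\mu(\mathbf 1_B|b_n-b_k|)&\leq C\|b_n-b_k\|_{L^1(B)}^{1/p},\\
G^\mu(\mathbf 1_B|b-b_k|)&\leq C\|b-b_k\|_{L^1(B)}^{1/p}.
\end{aligned}
\end{equation}
Since $|b_k|\in C_c\cap\V$, estimate \eqref{global} yields $G^\mu|b_k|=\lim_nG_n^\mu|b_k|\leq2\eta(\mu)$. Let $k\to\infty$, using \eqref{diff}, and then let $B\uparrow\R^d$. We obtain $G^\mu|b|\leq2\eta(\mu)$, and so
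$$
\E_x\int_0^t|b(X_s)|ds\leq2e^{\mu t}\eta(\mu)\qquad\text{for all }x\in\R^d,\ t>0 . \qquad\qed
$$

\section{Proof of Theorem \ref{thm}(\textit{vii})}

\textbf{1.~}Let $f\in C_c^\infty$ be supported in a ball $B$. Then
$$
T^t_nf=f-\int_0^tT_n^s(Af+b_n\cdot\nabla f)ds .
$$
By \eqref{diff}, replacing $b_n\cdot\nabla f$ with $b_k\cdot\nabla f$ changes the integral by at most $C_{t,f}\|b_n-b_k\|^{1/p}_{L^1(B)}$. Since $Af+b_k\cdot\nabla f\in C_\infty$, we may let $n\to\infty$ by (\textit{i}). Then we let $k\to\infty$, using the second line of \eqref{diff}. The result is Dynkin's formula
$$
\E_xf(X_t)=f(x)-\E_x\int_0^t(Af+b\cdot\nabla f)(X_s)ds .
$$

Put $e_\xi(y):=e^{i\xi\cdot y}$, and take $f=e_\xi\,\chi(\cdot/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. As $R\to\infty$, the functions $f$, $\nabla f$ and $Af$ converge boundedly and pointwise to $e_\xi$, $i\xi e_\xi$ and $|\xi|^\alpha e_\xi$. By (\textit{vi}) and dominated convergence,
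\begin{equation}\label{dynkin}
\E_xe_\xi(X_t)=e_\xi(x)-\E_x\int_0^ta_s\,e_\xi(X_s)ds,\qquad a_s:=|\xi|^\alpha+i\xi\cdot b(X_s).
\end{equation}

\textbf{2.~}Define
$$
Z_t:=X_t-X_0+\int_0^tb(X_s)ds
$$
on the paths for which this integral converges absolutely for all $t$, and $Z:=0$ on the other paths. By (\textit{vi}), equation \eqref{sde} holds $\PP_x$-a.s.

Let $\mathcal G_t$ be the usual augmentation of the filtration of $X$. Since \eqref{dynkin} holds for all $x$, the Markov property shows that
$$
M_t:=e_\xi(X_t)+\int_0^ta_s\,e_\xi(X_s)ds
$$
is a $\PP_x$-martingale. The process $Y_t:=\exp\int_0^ta_sds$ is continuous and of finite variation. Integration by parts gives $d\big(Y_te_\xi(X_t)\big)=Y_t\,dM_t$. Thus
$$
Y_te_\xi(X_t)=e^{i\xi\cdot x}\exp\big(i\xi\cdot Z_t+t|\xi|^\alpha\big)
$$
is a local martingale. It is bounded on bounded time intervals, so it is a martingale. In other words,
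$$
\E_x\big[e^{i\xi\cdot(Z_t-Z_s)}\,\big|\,\mathcal G_s\big]=e^{-(t-s)|\xi|^\alpha},\qquad 0\leq s\leq t,\quad\xi\in\R^d .
$$
Hence $Z$ is a symmetric $\alpha$-stable process under $\PP_x$. \qed

\section{Proof of Theorem \ref{thm}(\textit{ii}): the integral kernel}\label{sect7}

We show that $T^t(x,dy)$ is absolutely continuous for all $t>0$ and $x\in\R^d$. A jointly Borel density then exists by the measurable version of the Radon--Nikodym theorem.

Formula \eqref{dynkin} is a linear equation for the function $t\mapsto\E_xe_\xi(X_t)$. Solving it, we get
$$
\E_xe_\xi(X_t)=e^{-t|\xi|^\alpha}e_\xi(x)-\int_0^te^{-(t-s)|\xi|^\alpha}\E_x\big[i\xi\cdot b(X_s)\,e_\xi(X_s)\big]ds .
$$
Suppose that
$$
I(t,x):=\int_0^t(t-s)^{-\frac1\alpha}\E_x|b(X_s)|ds<\infty .
$$
By \eqref{heat}, the function
$$
\rho(y):=k_t(y-x)+\int_0^t\E_x\big[b(X_s)\cdot(\nabla k_{t-s})(y-X_s)\big]ds
$$
is then in $L^1$, and the previous identity reads $\E_xe_\xi(X_t)=\langle e_\xi\rho\rangle$. So $T^t(x,dy)=\rho(y)dy$ whenever $I(t,x)<\infty$.

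The function $I$ is Borel. By (\textit{vi}), and since $\alpha>1$, it is locally integrable in $t$ for every $x$. Now let $t>0$ and $x$ be arbitrary. By Fubini's theorem we can choose $s\in]0,t[$ such that $I(s,x)<\infty$ and $I(t-s,y)<\infty$ for a.e.\ $y$. Let $N$ be a Borel set of Lebesgue measure zero. Then $T^{t-s}(y,N)=0$ for a.e.\ $y$, and $T^s(x,dy)$ is absolutely continuous. Therefore
$$
T^t(x,N)=\int_{\R^d}T^{t-s}(y,N)\,T^s(x,dy)=0 .
$$
This finishes the proof of Theorem \ref{thm}. \qed

\appendix

\section{$L^p$ bounds for the class $\V$}\label{appA}

\begin{lemma}\label{lemSV}
Let $V,W\in\V$, $1<p<\infty$ and $0\leq h\in L^p(W)$. Then
$$
\|(\lambda+A)^{-\frac\beta\alpha}(Wh)\|_{L^p(V)}\leq\frac{pp'}4\,\delta\,\|h\|_{L^p(W)} .
$$
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $F:=Wh$ is bounded and has compact support. Then $0\leq u:=(\lambda+A)^{-\frac\beta\alpha}F\in L^1\cap L^\infty$.

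By subordination, $S_t:=\exp\big(-t(\lambda+A)^{\frac\beta\alpha}\big)$ is the convolution with a symmetric measure $\sigma_t$ of total mass $|\sigma_t|\leq1$. Hence
$$
\langle(1-S_t)f,g\rangle=(1-|\sigma_t|)\langle f,g\rangle+\frac12\int\big\langle f(\cdot+y)-f,\ g(\cdot+y)-g\big\rangle\sigma_t(dy).
$$
For $0\leq c\leq a$, the Cauchy--Schwarz inequality gives
$$
(a^{\frac p2}-c^{\frac p2})^2=\Big(\frac p2\int_c^as^{\frac p2-1}ds\Big)^2\leq\frac{pp'}4(a-c)(a^{p-1}-c^{p-1}).
$$
Since also $pp'\geq4$, we obtain the Stroock--Varopoulos inequality
$$
\big\langle(1-S_t)u^{\frac p2},u^{\frac p2}\big\rangle\leq\frac{pp'}4\big\langle(1-S_t)u,u^{p-1}\big\rangle .
$$
Divide by $t$ and let $t\downarrow0$. By the spectral theorem, the left-hand side tends to $\mathcal E(u^{\frac p2})$. On the right, $t^{-1}(1-S_t)u=t^{-1}\int_0^tS_sF\,ds\to F$ in $L^p$. Thus $u^{\frac p2}\in\W^{\frac\beta2,2}$ and, by H\"older's inequality,
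$$
J^p:=\delta\,\mathcal E(u^{\frac p2})\leq\frac{pp'}4\,\delta\,\langle Wh,u^{p-1}\rangle\leq\frac{pp'}4\,\delta\,\|h\|_{L^p(W)}\|u\|^{p-1}_{L^p(W)} .
$$
By the definition of $\V$, both $\|u\|_{L^p(W)}$ and $\|u\|_{L^p(V)}$ are at most $J$. The first fact gives $J\leq\frac{pp'}4\delta\|h\|_{L^p(W)}$, and the second then proves the lemma.
\end{proof}

\begin{lemma}\label{lemEmb}
Let $V\in\V$ and $1<p<\infty$.

{\rm(\textit{a})} $\|Vh\|_{p,-s}\leq C\|h\|_{L^p(V)}$ if $s>\frac\beta{p'}$, or if $p=2$ and $s=\frac\beta2$.

{\rm(\textit{b})} $\|g\|_{L^p(V)}\leq C\|g\|_{p,s}$ if $s>\frac\beta p$, or if $p=2$ and $s=\frac\beta2$.

{\rm(\textit{c})} If $p>d-\beta$, then $\|R_\mu(Vh)\|_\infty\leq\varepsilon_0(\mu)\|h\|_{L^p(V)}$, where $\varepsilon_0(\mu)$ does not depend on $V$ and tends to $0$ as $\mu\to\infty$.
\end{lemma}

\begin{proof}
Assertion (\textit{b}) for the exponent $p$ is dual to (\textit{a}) for the exponent $p'$. For $p=2$, $s=\frac\beta2$, assertion (\textit{b}) follows from the definition of $\V$. It remains to prove (\textit{a}) for $s>\frac\beta{p'}$, and (\textit{c}).

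Test the definition of $\V$ with $\varphi:=\sqrt{k_t(x-\cdot)}$. We have $\|\varphi\|_2=1$ and, by \eqref{heat}, $\|\nabla\varphi\|_2\leq Ct^{-\frac1\alpha}$. The inequality $(\lambda+|\xi|^\alpha)^{\frac\beta\alpha}\leq\lambda^{\frac\beta\alpha}+|\xi|^\beta$ and Jensen's inequality give $\mathcal E(\varphi)\leq\lambda^{\frac\beta\alpha}+\|\nabla\varphi\|_2^\beta$. Hence
$$
e^{-tA}V(x)=\langle V\varphi^2\rangle\leq C(1+t^{-\frac\beta\alpha})=:\psi(t).
$$
By H\"older's inequality, $|e^{-tA}(Vh)|\leq\psi(t)^{\frac1{p'}}\big(e^{-tA}(V|h|^p)\big)^{\frac1p}$ pointwise. Using $\langle k_t\rangle=1$ and \eqref{heat}, respectively, we get
$$
\|e^{-tA}(Vh)\|_p\leq\psi(t)^{\frac1{p'}}\|h\|_{L^p(V)},\qquad
\|e^{-tA}(Vh)\|_\infty\leq Ct^{-\frac d{\alpha p}}\psi(t)^{\frac1{p'}}\|h\|_{L^p(V)} .
$$
The first bound and \eqref{power} with $\tau=\frac s\alpha$ give (\textit{a}). The second gives (\textit{c}) with
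$$
\varepsilon_0(\mu):=C\int_0^\infty e^{-\mu t}t^{-\frac d{\alpha p}}\psi(t)^{\frac1{p'}}dt .
$$
This integral converges at $t=0$ because $\frac dp+\frac\beta{p'}=\beta+\frac{d-\beta}p<\alpha$. It tends to $0$ as $\mu\to\infty$ by dominated convergence.
\end{proof}

\section{Trotter's theorem}\label{appB}

We used the following form of the theorem \cite[Ch.\,IX, Theorems 2.16 and 2.17]{Ka}.

\begin{theorem*}
Let $e^{-t\Lambda_n}$ be contraction $C_0$ semigroups on a Banach space. Suppose that $(\mu+\Lambda_n)^{-1}$ converges strongly for some $\mu>0$. Suppose also that, for each $f$, $\nu(\nu+\Lambda_n)^{-1}f\to f$ as $\nu\to\infty$ uniformly in $n$. Then there is a contraction $C_0$ semigroup $e^{-t\Lambda}$ such that $e^{-t\Lambda_n}\to e^{-t\Lambda}$ strongly, locally uniformly in $t\geq0$, and $(\nu+\Lambda_n)^{-1}\to(\nu+\Lambda)^{-1}$ strongly for every $\nu>0$.
\end{theorem*}

\end{document}
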